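\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\ee}{{\mathrm e}}

\begin{document}

\title[Ray--Knight theorem and pruning by It\^o's formula]{Ray--Knight theorem
and pruning for the super-critical height process by It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the two main results of Delmas on the height process of
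a quadratic continuous state branching process: the Ray--Knight theorem and the
pruning theorem. Each comes from one application of It\^o's formula, valid for
either sign of the drift. For the pruning theorem, the formula is applied to the
height of the first mark on the ancestral line, averaged over the marks. No
excursion measure, exit local time, special Markov property, change of
probability or discrete approximation is used.
\end{abstract}

\maketitle

\section{Introduction}

For $\theta\in\R$, consider the quadratic branching mechanism
\[
\psi_\theta(u)=2u^2+4\theta u,\qquad u\geq 0 .
\]
The continuous state branching process (CB) with mechanism $\psi_\theta$ is the
continuous $\R_+$-valued Markov process $Y$ such that, for $\lambda,r,s,y\geq0$,
\begin{equation}\label{eq:CB}
\E\bigl[\ee^{-\lambda Y_{s+r}}\mid Y_s=y\bigr]=\ee^{-y\,u^\theta(\lambda,r)} .
\end{equation}
Here $u^\theta(\lambda,\cdot)$ is the solution of $u'=-\psi_\theta(u)$,
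$u(0)=\lambda$, which is finite and non-negative on $\R_+$. When $\theta\geq0$,
the genealogy of $Y$ is coded by a Brownian motion with drift $-2\theta$
reflected at $0$, see \cite{dlg}. In the super-critical case $\theta<0$, this
motion is transient and explores only a part of the population.

Delmas \cite{d} overcame this by adding a reflecting barrier at a level $a$. The
resulting processes $H^{\theta,a}$ are consistent as $a$ varies, and their
projective limit $\ch^\theta$ is the height process. He proved two results for
every $\theta\in\R$.
\begin{itemize}
\item \emph{Ray--Knight theorem} (\cite{d}, Theorem 3.1). The local times of
$\ch^\theta$, taken when the local time at $0$ reaches $x$, form a CB with
mechanism $\psi_\theta$ started at $x$.
\item \emph{Pruning theorem} (\cite{d}, Proposition 5.3). Put marks at rate
$4\gamma$ along the ancestral lines and erase the individuals with a marked
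ancestor. What is left is distributed as $\ch^{\theta+\gamma}$.
\end{itemize}
We prove both in full, as Theorems \ref{th:RK} and \ref{th:pruning}, together
with the consistency properties needed to state them. No result of \cite{d} is
used.

The proof of the first result in \cite{d} combines the classical Ray--Knight
theorem, two applications of Girsanov's theorem and a formula for Bessel
processes. Ba, Pardoux and Sow \cite{bps} gave another proof, by weak convergence
of the contours of binary trees. Drifts depending on the local time are treated by
stochastic calculus in \cite{pw,bp}. Our proof reads all the finite-dimensional
Laplace transforms from one bounded exponential martingale. The method is an old
one: for $\theta=0$ and without barrier, it is essentially that of Revuz and Yor
\cite[Section XI.2]{ry}. We observe that the drift and the barrier cost nothing,
so that no reduction to the critical case is needed.

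The larger simplification concerns the second result. Pruning of the critical
Brownian tree was studied by Aldous and Pitman \cite{ap} through discrete models,
and by Abraham and Serlet \cite{as} through the Poisson snake. The proof in
\cite{d}, like the one for L\'evy trees in \cite{adv} (see \cite{ad} for the
super-critical extension), conditions on the pruned tree and averages over the
erased subtrees. It must therefore find the conditional law of these subtrees,
which is the content of the special Markov property. In \cite{d} this also calls
for moment formulas under the excursion measure and for the identification of an
exit local time.

We condition on the \emph{unpruned} height process $H$ instead, and average over
the marks. Let $K_t$ be the height of the first mark on the ancestral line of
$t$, with $K_t=H_t$ if there is none. The conditional law of $K_t$ involves a
single exponential variable, so the conditional mean of $f(K_t)$ is an explicit
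function of $H_t$ and of a running minimum of $H$. It\^o's formula for this
function produces the additional drift $-2\gamma$, and a time change ends the
proof. The same time change, with $H_t\wedge b$ in place of $K_t$, gives the
consistency in $a$.

This computation has close relatives. Warren \cite{w97,w02} related the marks on
the Brownian tree to sticky Brownian motion, which corresponds to $H-K$, and
described its law given the driving motion by one exponential variable. Hajri,
Caglar and Arnaudon \cite{hca} recovered that description by applying It\^o's
formula to the corresponding averaged kernel. The cancellation of the term in the
running minimum is the one behind the Az\'ema--Yor martingales \cite{ay}, and a
general It\^o formula for the snake is due to Dhersin and Serlet \cite{ds}. Our
contribution is to apply the averaging to $K$ itself and to deduce the pruning
theorem directly from it.

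Section \ref{sec:hp} contains the time change lemma and the construction of
$\ch^\theta$. The Ray--Knight theorem is proved in Section \ref{sec:RK}. Section
\ref{sec:snake} extracts the process $K$ from the Poisson snake, and Section
\ref{sec:pruning} proves the pruning theorem.

\section{The height process}\label{sec:hp}

Let $\theta\in\R$, $a>0$, and let $\beta$ be a standard Brownian motion. We write
$H=H^{\theta,a}$ for the Brownian motion with drift $-2\theta$ reflected in
$[0,a]$:
\begin{equation}\label{eq:sde}
H_t=\beta_t-2\theta t+\tfrac12L_0(t)-\tfrac12L_a(t).
\end{equation}
This equation has a unique solution, which is adapted to $\beta$, see \cite{t}.
The local time $L_r(t)$ is jointly continuous in $(r,t)\in[0,a]\times\R_+$,
increases in $t$ only when $H_t=r$, and satisfies
$\int_0^tg(H_s)\,ds=\int_0^ag(r)L_r(t)\,dr$, see \cite[Section VI.1]{ry}.

Set $\cl_\theta f=\frac12f''-2\theta f'$. For $f\in C^2[0,a]$ with $f'(a)=0$,
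It\^o's formula reads
\begin{equation}\label{eq:ito}
f(H_t)=f(0)+\int_0^tf'(H_s)\,d\beta_s+\int_0^t\cl_\theta f(H_s)\,ds
+\tfrac12f'(0)L_0(t).
\end{equation}
Choose $f$ so that, moreover, $\cl_\theta f=1$. The stochastic integral is a.s.\
$o(t)$, so $f'(0)L_0(t)/t\to-2$. Hence $L_0(\infty)=\infty$ a.s., and
\eqref{eq:ito} also shows that $L_0(t)$ is integrable.

We recall the standard martingale characterization of reflected Brownian motion
(see \cite[Section 4.4]{ek}), with its proof.

\begin{lem}\label{lem:mp}
Let $\alpha\in\R$ and $b>0$. Let $X$ be a c\`adl\`ag $[0,b]$-valued process,
adapted to a filtration $(\cg_t)$, with $X_0=0$. Assume that
$f(X_t)-\int_0^t\cl_\alpha f(X_s)\,ds$ is a martingale for all $f\in C^2[0,b]$
with $f'(0)=f'(b)=0$. Then $X$ is distributed as $H^{\alpha,b}$.
\end{lem}

\begin{proof}
For $\lambda>0$ and $g$ continuous, the equation $\lambda f-\cl_\alpha f=g$ has a
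solution with $f'(0)=f'(b)=0$. Indeed, the homogeneous problem has only the zero
solution, as one sees by integrating against $f(y)\ee^{-4\alpha y}dy$. The process
$\ee^{-\lambda t}f(X_t)+\int_0^t\ee^{-\lambda r}g(X_r)\,dr$ is a bounded
martingale, whence
\[
\E\Bigl[\int_0^\infty\ee^{-\lambda t}g(X_{s+t})\,dt\Bigm|\cg_s\Bigr]=f(X_s).
\]
This also applies to the reflected motion started at $y$, and gives
$f(y)=\int_0^\infty\ee^{-\lambda t}P_tg(y)\,dt$, where $(P_t)$ is its semigroup.
By uniqueness of Laplace transforms and right-continuity in $t$, we get
$\E[g(X_{s+t})\mid\cg_s]=P_tg(X_s)$.
\end{proof}

Cutting at a level and pruning both consist in erasing a set of times. For a
Borel set $S\subset\R_+$ of infinite Lebesgue measure and a path $\varphi$, put
\[
A_t=\int_0^t\ind_S(r)\,dr,\qquad \eta_t=\inf\{r;\,A_r>t\},\qquad
R_S\varphi=\varphi\circ\eta .
\]
Thus $R_S\varphi$ is the path in which only the times in $S$ are kept. If $S$ is
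closed, then $\eta_t\in S$ for all $t$. When $S\cap S'$ has infinite measure,
\begin{equation}\label{eq:twice}
R_{\{t;\,\eta_t\in S'\}}\,R_S\,\varphi=R_{S\cap S'}\,\varphi ,
\end{equation}
because the clock of $S\cap S'$ is $B\circ A$, where $B$ is the clock of
$\{t;\,\eta_t\in S'\}$.

\begin{lem}\label{lem:tc}
Let $\alpha\in\R$ and $0<b\leq a$. Let $K$ be a continuous $[0,b]$-valued process
with $K_0=0$, and set $S=\{t;\,K_t=H_t\}$. Assume that, in some filtration to
which $H$ and $K$ are adapted,
\begin{equation}\label{eq:M}
M_t=f(K_t)-\int_0^t\ind_S(r)\,\cl_\alpha f(K_r)\,dr-\tfrac12f'(0)L_0(t)
\end{equation}
is a martingale for all $f\in C^2[0,b]$ with $f'(b)=0$. Then $S$ has infinite
measure a.s., and $R_SH$ is distributed as $H^{\alpha,b}$.
\end{lem}

\begin{proof}
As $M$ is continuous, we may pass to the usual augmentation of the filtration.
Each $\eta_t$ is then a stopping time, and the first two terms of $M$ are bounded
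by a constant up to time $\eta_t$.

Take $f'(0)=1$. Optional stopping shows that $\E[L_0(\eta_t\wedge n)]$ is bounded
in $n$. Since $L_0(\infty)=\infty$, we get $\eta_t<\infty$ a.s.\ for all $t$. So
$S$ has infinite measure. As $S$ is closed, $X=R_SH$ is equal to $K\circ\eta$.

Now take $f'(0)=0$. Then $M$ is bounded up to time $\eta_t$, and by optional
stopping
\[
M_{\eta_t}=f(X_t)-\int_0^t\cl_\alpha f(X_r)\,dr
\]
is a martingale with mean $f(0)$. The choice $f(y)=1-\cos(\pi y/b)$ and $t=0$
gives $X_0=0$, and Lemma \ref{lem:mp} applies.
\end{proof}

For $0<b\leq a$, define $\pi_{a,b}(\varphi)=R_{\{\varphi\leq b\}}\varphi$.

\begin{lem}\label{lem:proj}
The process $\pi_{a,b}(H^{\theta,a})$ is distributed as $H^{\theta,b}$.
\end{lem}

\begin{proof}
Let $f\in C^2[0,b]$ with $f'(b)=0$. The function $y\mapsto f(y\wedge b)$ has a
Lipschitz derivative, so \eqref{eq:ito} holds for it by the It\^o--Tanaka formula.
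This is the hypothesis of Lemma \ref{lem:tc} with $K=H\wedge b$ and
$\alpha=\theta$.
\end{proof}

By \eqref{eq:twice}, $\pi_{b,b'}\circ\pi_{a,b}=\pi_{a,b'}$ for $a\geq b\geq b'$.
Apply Kolmogorov's extension theorem along the integer levels, and project to
obtain the other levels. This gives a family $\ch^\theta=(\ch^{\theta,a},a>0)$
such that
\begin{equation}\label{eq:limit}
\ch^{\theta,a}\overset{(d)}{=}H^{\theta,a}\qquad\text{and}\qquad
\pi_{a,b}(\ch^{\theta,a})=\ch^{\theta,b}\quad\text{for } a\geq b>0 .
\end{equation}
This family is the \emph{height process}. Its law is characterized by
\eqref{eq:limit}, since any finite subfamily is a function of its member with the
highest level.

\section{The Ray--Knight theorem}\label{sec:RK}

Fix $x>0$. Let $L^a_r(t)$ be the local time of $\ch^{\theta,a}$, and let
$T^a_x=\inf\{t;\,L^a_0(t)>x\}$, which is a.s.\ finite. Let $b\leq a$ and let $A$ be
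the clock of $\{\ch^{\theta,a}\leq b\}$. Comparing occupation densities, we get
$L^b_r(A_t)=L^a_r(t)$ for $r\in[0,b]$. Taking $r=0$, we see that $A_t>T^b_x$ if
and only if $t>T^a_x$, so that $T^b_x=A_{T^a_x}$. Therefore
\[
Z^\theta_r=L^a_r(T^a_x)
\]
does not depend on $a\geq r$. It is continuous in $r$, and $Z^\theta_0=x$.

\begin{theo}\label{th:RK}
For every $\theta\in\R$, the process $(Z^\theta_r,r\geq0)$ is a CB with branching
mechanism $\psi_\theta$ started at $x$.
\end{theo}

\begin{proof}
Fix $0=r_0<r_1<\dots<r_n<a$ and $\lambda_1,\dots,\lambda_n\geq0$, and put
$\lambda_0=0$. Define $v\geq0$ on $[0,a]$ backwards, by $v=0$ on $(r_n,a]$,
$v(r_n)=\lambda_n$, and
\[
v(r)=u^\theta\bigl(v(r_i),r_i-r\bigr)+\lambda_{i-1}\ind_{\{r=r_{i-1}\}},
\qquad r\in[r_{i-1},r_i).
\]
By \eqref{eq:CB} and the Markov property, a CB $Y$ started at $x$ satisfies
$\E[\exp(-\sum_i\lambda_iY_{r_i})]=\ee^{-xv(0)}$. We have to prove the same formula
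for $Z^\theta$.

Write $H=\ch^{\theta,a}$, drop the index $a$, and set $F(y)=2\int_0^yv(r)\,dr$. In
the sense of measures, $\frac12F''=\psi_\theta(v)\,dr-\sum_i\lambda_i\delta_{r_i}$.
The It\^o--Tanaka formula, \eqref{eq:sde} and $v(a)=0$ give
\[
F(H_t)=2\int_0^tv(H_s)\,d\beta_s+v(0)L_0(t)
+\int_0^t\bigl(\psi_\theta(v)-4\theta v\bigr)(H_s)\,ds-\sum_i\lambda_iL_{r_i}(t).
\]
Since $\psi_\theta(v)-4\theta v=2v^2$, this means that
\[
\exp\Bigl(v(0)L_0(t)-F(H_t)-\sum_i\lambda_iL_{r_i}(t)\Bigr)
=\exp\Bigl(-2\int_0^tv(H_s)\,d\beta_s-2\int_0^tv(H_s)^2\,ds\Bigr).
\]
The right side is a local martingale started at $1$. Up to time $T_x$ the left
side is at most $\ee^{xv(0)}$, because $F\geq0$. At time $T_x$ we have $H=0$ and
$L_0=x$. Optional stopping yields
$\E[\exp(xv(0)-\sum_i\lambda_iZ^\theta_{r_i})]=1$.
\end{proof}

\section{The Poisson snake}\label{sec:snake}

\subsection{The first mark}

Fix $\gamma>0$ and set $c=4\gamma$. Let $H=H^{\theta,a}$ and
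$m(s,t)=\min_{[s,t]}H$. The marks are given by the snake $W$ with lifetime process
$H$ whose spatial motion is a Poisson process with rate $c$ started at $0$, see
\cite[Section 4.1.1]{dlg}. By definition, conditionally on $H$, the process $W$ is
a time-inhomogeneous Markov process, and $W_t$ is a path defined on $[0,H_t)$. For
$s<t$, the path $W_t$ agrees with $W_s$ on $[0,m(s,t))$, and then continues with
independent Poisson increments. The jump times of $W_t$ are the heights of the
marks on the ancestral line of $t$.

Let $K_t=K^{\theta,a}_t$ be the first jump time of $W_t$, with $K_t=H_t$ if there
is no jump. Thus $0\leq K\leq H$, and $K_t=H_t$ if and only if $W_t$ is identically
zero. We shall use only the following consequence of the definition. For $s\leq t$,
conditionally on $H$ and $(K_r,r\leq s)$,
\begin{equation}\label{eq:K}
K_t\overset{(d)}{=}
\begin{cases}
K_s&\text{if }K_s<m(s,t),\\
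\bigl(m(s,t)+\xi\bigr)\wedge H_t&\text{if }K_s\geq m(s,t),
\end{cases}
\end{equation}
where $\xi$ is an independent exponential variable with rate $c$.

In both cases $K_s\wedge m(s,t)=K_t\wedge m(s,t)$, and so
\[
|K_t-K_s|\leq\max(H_s,H_t)-m(s,t).
\]
Hence, conditionally on $H$, the process $K$ has a continuous version, and we work
with it. (If the snake is chosen so that $W_s$ and $W_t$ agree on $[0,m(s,t))$ for
all $s\leq t$ simultaneously, then $K$ is already continuous.)

Let $\cf_t=\sigma(H_r,K_r;\,r\leq t)$. By \eqref{eq:K}, the conditional law of
$(K_r,r\leq t)$ given $H$ depends only on $(H_r,r\leq t)$. The increments of $\beta$
after time $t$ are functions of $H$ and are independent of $(H_r,r\leq t)$. They
are therefore independent of $\cf_t$, that is, $\beta$ is an $(\cf_t)$-Brownian
motion.

\subsection{Consistency}

\begin{lem}\label{lem:Proj}
Let $0<b\leq a$ and $S=\{H\leq b\}$. Then $R_S(H,K)$ is distributed as
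$(H^{\theta,b},K^{\theta,b})$.
\end{lem}

\begin{proof}
Given $H$, the time change $\eta$ is deterministic. Moreover
$m(\eta_s,\eta_t)=\min_{[s,t]}R_SH$, because $R_SH\leq b$ and every time at which
$H<b$ is in the range of $\eta$. So, given $H$, the process $R_SK$ obeys the rule
\eqref{eq:K} with $R_SH$ in place of $H$. Conclude with Lemma \ref{lem:proj}.
\end{proof}

As in Section \ref{sec:hp}, we obtain a projective limit
$((\ch^{\theta,a},\ck^{\theta,a}),a>0)$. The same argument applies to $W$, and
$\ck^{\theta,a}$ is the first mark process of the super-critical Poisson snake of
\cite{d}.

\section{Pruning}\label{sec:pruning}

\subsection{A martingale for the first mark}

We keep the notation $H=H^{\theta,a}$ and $K=K^{\theta,a}$. From now on
$S=\{t;\,K_t=H_t\}$ is the set of individuals with no marked ancestor.

\begin{prop}\label{prop:mart}
For $f\in C^2[0,a]$ with $f'(a)=0$, the process $M$ defined by \eqref{eq:M} with
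$\alpha=\theta+\gamma$ is an $(\cf_t)$-martingale.
\end{prop}

\begin{proof}
Fix $s\geq0$ and let $\cg=\cf_s\vee\sigma(H)$. For $t\geq s$ write $m_t=m(s,t)$.
The stopping time $\rho=\inf\{t\geq s;\,H_t=K_s\}$ is finite, since $H$ returns to
$0$. We have $m_\rho=H_\rho=K_s$ and $\{t\geq\rho\}=\{K_s\geq m_t\}$. For
$0\leq m\leq h\leq a$, set
\[
\phi(m,h)=\E\bigl[f\bigl((m+\xi)\wedge h\bigr)\bigr]
=f(m)+\int_m^hf'(y)\,\ee^{-c(y-m)}\,dy .
\]
Since $\phi(m_\rho,H_\rho)=f(K_s)$, the rule \eqref{eq:K} gives, for $t\geq s$,
\begin{equation}\label{eq:cond}
\E[f(K_t)\mid\cg]=\phi(m_{t\vee\rho},H_{t\vee\rho}),\qquad
\P(t\in S\mid\cg)=p_t:=\ind_{\{t\geq\rho\}}\,\ee^{-c(H_t-m_t)} .
\end{equation}
The derivatives of $\phi$ satisfy
\[
\partial_h\phi=\ee^{-c(h-m)}f'(h),\qquad
\partial_h^2\phi=\ee^{-c(h-m)}(f''-cf')(h),\qquad
\partial_m\phi=0\ \text{ when }h=m .
\]
The process $m$ is continuous and decreases only when $H_t=m_t$, so it contributes
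no term to It\^o's formula. Thus
\[
\phi(m_{t\vee\rho},H_{t\vee\rho})-f(K_s)
=\int_s^tp_r\Bigl(f'(H_r)\,dH_r+\tfrac12(f''-cf')(H_r)\,dr\Bigr).
\]
Insert \eqref{eq:sde}, and use $c=4\gamma$, $f'(a)=0$ and the fact that $p_r=1$
when $H_r=0$. The right side becomes
\[
\int_s^tp_rf'(H_r)\,d\beta_r+\int_s^tp_r\,\cl_{\theta+\gamma}f(H_r)\,dr
+\tfrac12f'(0)\bigl(L_0(t)-L_0(s)\bigr).
\]
By \eqref{eq:cond} and Fubini's theorem, the middle term is the conditional
expectation given $\cg$ of $\int_s^t\ind_S(r)\cl_{\theta+\gamma}f(K_r)\,dr$, since
$K=H$ on $S$. We have proved that
\[
\E[M_t-M_s\mid\cg]=\int_s^tp_rf'(H_r)\,d\beta_r .
\]
The integrand is bounded and $(\cf_r)$-progressive, so that
$\E[M_t-M_s\mid\cf_s]=0$.
\end{proof}

\subsection{The main result}

The \emph{pruned height process} is the family $\tilde\ch=(\tilde\ch^a,a>0)$ given
by
\[
\tilde\ch^a=R_{\{\ck^{\theta,a}=\ch^{\theta,a}\}}\,\ch^{\theta,a}.
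\]
In other words, we keep the times at which the Poisson snake is identically zero.

\begin{theo}\label{th:pruning}
For all $\theta\in\R$ and $\gamma>0$, the pruned height process $\tilde\ch$ is well
defined and is distributed as $\ch^{\theta+\gamma}$.
\end{theo}

\begin{proof}
By Proposition \ref{prop:mart} and Lemma \ref{lem:tc} with $b=a$, the process
$\tilde\ch^a$ is well defined and is distributed as $H^{\theta+\gamma,a}$. For
$b\leq a$, formula \eqref{eq:twice} shows that $\pi_{a,b}(\tilde\ch^a)$ and
$\tilde\ch^b$ are both obtained from $\ch^{\theta,a}$ by keeping the times at which
$\ck^{\theta,a}=\ch^{\theta,a}\leq b$. They are therefore equal, and $\tilde\ch$
satisfies \eqref{eq:limit} with $\theta+\gamma$ in place of $\theta$.
\end{proof}

Together, the two theorems describe the unmarked part of the population
$Z^\theta$.

\begin{cor}
There is a CB $\tilde Z$ with mechanism $\psi_{\theta+\gamma}$, started at $x$, such
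that a.s., for all $a>0$ and all Borel $g\geq0$,
\[
\int_0^{T^a_x}\ind_{\{\ck^{\theta,a}_s=\ch^{\theta,a}_s\}}\,
g(\ch^{\theta,a}_s)\,ds=\int_0^ag(r)\,\tilde Z_r\,dr .
\]
\end{cor}

\begin{proof}
By consistency it is enough to treat one value of $a$, which we drop from the
notation. Let $\tilde L$, $\tilde T_x$ and $\tilde Z$ be defined from $\tilde\ch$ as
in Section \ref{sec:RK}, and let $A$ be the clock of $S$. Then
\[
L_0(t)-\tilde L_0(A_t)=\lim_{\varepsilon\downarrow0}\frac1\varepsilon
\int_0^t\ind_{\{K_s<H_s\leq\varepsilon\}}\,ds .
\]
As $\P(K_s<H_s\mid H)\leq cH_s$, the expression under the limit has mean at most
$c\int_0^t\P(H_s\leq\varepsilon)\,ds$, which tends to $0$. By Fatou's lemma and
continuity, a.s.\ $\tilde L_0(A_t)=L_0(t)$ for all $t$. Hence $\tilde T_x=A_{T_x}$,
as in Section \ref{sec:RK}, and the claimed identity is the occupation formula for
$\tilde\ch^a$ at time $\tilde T_x$. The law of $\tilde Z$ is given by Theorems
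\ref{th:RK} and \ref{th:pruning}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ad} R. Abraham and J.-F. Delmas. A continuum-tree-valued Markov process.
\emph{Ann. Probab.} 40 (2012), 1167--1211.

\bibitem{adv} R. Abraham, J.-F. Delmas and G. Voisin. Pruning a L\'evy continuum
random tree. \emph{Electron. J. Probab.} 15 (2010), paper no. 46.

\bibitem{as} R. Abraham and L. Serlet. Poisson snake and fragmentation.
\emph{Electron. J. Probab.} 7 (2002), paper no. 17.

\bibitem{ap} D. Aldous and J. Pitman. The standard additive coalescent.
\emph{Ann. Probab.} 26 (1998), 1703--1726.

\bibitem{ay} J. Az\'ema and M. Yor. Une solution simple au probl\`eme de Skorokhod.
\emph{S\'eminaire de Probabilit\'es} XIII (1979), 90--115.

\bibitem{bp} M. Ba and E. Pardoux. Branching processes with competition and
generalized Ray Knight theorem. arXiv:1304.0710.

\bibitem{bps} M. Ba, E. Pardoux and A. B. Sow. Binary trees, exploration processes,
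and an extended Ray--Knight theorem. \emph{J. Appl. Probab.} 49 (2012), 210--225.

\bibitem{d} J.-F. Delmas. Height process for super-critical continuous state
branching process. arXiv:math/0611172 (2006). Statement numbers refer to this
version.

\bibitem{ds} J.-S. Dhersin and L. Serlet. A stochastic calculus approach for the
Brownian snake. \emph{Canad. J. Math.} 52 (2000), 92--118.

\bibitem{dlg} T. Duquesne and J.-F. Le Gall. \emph{Random trees, L\'evy processes
and spatial branching processes}. Ast\'erisque 281, 2002.

\bibitem{ek} S. N. Ethier and T. G. Kurtz. \emph{Markov processes: characterization
and convergence}. Wiley, 1986.

\bibitem{hca} H. Hajri, M. Caglar and M. Arnaudon. Application of stochastic flows
to the sticky Brownian motion equation. \emph{Electron. Commun. Probab.} 22 (2017),
paper no. 3.

\bibitem{pw} E. Pardoux and A. Wakolbinger. From Brownian motion with a local time
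drift to Feller's branching diffusion with logistic growth. arXiv:1305.1207.

\bibitem{ry} D. Revuz and M. Yor. \emph{Continuous martingales and Brownian motion},
third edition. Springer, 1999.

\bibitem{t} H. Tanaka. Stochastic differential equations with reflecting boundary
condition in convex regions. \emph{Hiroshima Math. J.} 9 (1979), 163--177.

\bibitem{w97} J. Warren. Branching processes, the Ray--Knight theorem, and sticky
Brownian motion. \emph{S\'eminaire de Probabilit\'es} XXXI (1997), 1--15.

\bibitem{w02} J. Warren. The noise made by a Poisson snake. \emph{Electron. J.
Probab.} 7 (2002), paper no. 21.

\end{thebibliography}

\end{document}
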